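# Doubly robust sensitivity analysis under Rosenbaum's model via latent nuisance functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider confidence bounds for average treatment effects when unmeasured confounding is limited by Rosenbaum's sensitivity model. The existing semiparametric method needs three nuisance functions to be estimated accurately, and is not doubly robust in them. At the population level, we show that its estimating function has a one-sided double robustness in two *unidentified* functions: the covariate term of Rosenbaum's logit model and the counterfactual outcome regression. At the sample level, we construct a confidence bound which is valid if a working model for either function is correct. Its coverage does not depend on the complexity of the models or the accuracy of any fitted function, and the observed propensity score and outcome distribution may be arbitrarily rough. If both models are wrong, the guarantee weakens only by the product of their approximation errors. Wherever the usual nuisance estimators are accurate, the bound is also sharp and efficient, provided the models are not too large. We determine how large they can be. For sparse models the threshold is $s\log p=o(\sqrt n)$. For Hölder models in $d$ dimensions it is smoothness $d/4$, attained in closed form.

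## 1 Introduction

Causal conclusions from observational studies rest on two kinds of assumptions. One limits unmeasured confounding. The other consists of working models used to adjust for measured covariates. A sensitivity analysis relaxes the first kind, and is convincing only if it does not lean heavily on the second.

Two sensitivity models are in wide use. In the model of Rosenbaum (2002), the log odds of treatment is $g(X)+U\log\Gamma$, where $X$ is measured and $U\in[0,1]$ is not. In the marginal model of Tan (2006), the odds lies within a factor $\Lambda$ of that given by the propensity score. For the marginal model, Dorn & Guo (2023) found the sharp bounds, Dorn et al. (2021) obtained doubly valid point bounds, and Tan (2022) obtained doubly robust confidence intervals with sparse working models.

Less is known for Rosenbaum's model outside matched designs. Yadlowsky et al. (2022) established the following.

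- (i) The sharp bound on a potential outcome mean is determined by an asymmetric least squares regression.
- (ii) A Wald interval for this bound is valid if that regression, the propensity score and a third weight function are all estimated at rate $o_p(n^{-1/4})$.

Tan (2022, Supplement I) pointed out that their estimating function is not doubly robust in these three functions.

The semiparametric methods above also share a more basic difficulty. They model functions of the observed distribution, and the unmeasured confounder distorts those functions. Even if $g$ is linear, the propensity score can be as rough as the dependence of $U$ on $X$. It is more natural to model $g$ itself, or the regression of the missing potential outcome. But neither is identified, so neither can be estimated and plugged in.

In this work, we show that they do not need to be estimated. First, we derive a mixed bias identity with a nonnegative slack for these two latent functions. Second, we turn it into an upper confidence bound with both of the following properties.

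- (iii) The bound is valid if either latent function lies in its working model. This holds for models of any size and for arbitrary nuisance estimates, with coverage error $O(n^{-1/4})$ (Theorem 1).
- (iv) Under the rate condition in (ii) and a mild regularity condition, the bound equals the efficient Wald bound up to $o_p(n^{-1/2})$, provided the models have entropy $o(\sqrt n)$ (Theorem 2).

Third, for Hölder models we give a closed-form bound with analogous properties at any smoothness above $d/4$ (Theorem 3). Fourth, we show that the first-order constant, the sparsity threshold, the smoothness threshold and the product remainder cannot be improved (Theorem 4).

**Related works.** The sign inequality behind our slack term is that of Dorn & Guo (2023) and Dorn et al. (2021). When the dependence of selection on the outcome is known, the slack is absent and our identity reduces to the double robustness in Scharfstein et al. (1999). Aronow & Lee (2013) treated constant $g$. Zhao et al. (2019) considered a parametric reference propensity score, which is identified. For inexactly matched designs, see Pimentel & Huang (2022). Doubly robust intervals under unconfoundedness are studied by Bradic et al. (2019), Tan (2020) and van der Laan et al. (2024), among others.

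We also borrow three techniques. Optimizing a split-sample statistic over nuisance values is familiar from Wasserman et al. (2020). The use of a U-statistic to assess bias follows Robins & van der Vaart (2006) and Liu et al. (2020). Our lower bounds adapt the mixtures of Robins et al. (2009), Cai & Guo (2017) and Balakrishnan et al. (2023).

## 2 Setup and sensitivity model

Let $X$ be a covariate vector, $T\in\{0,1\}$ a treatment, $(Y^0,Y^1)$ potential outcomes and $Y=TY^1+(1-T)Y^0$. We study upper bounds on $\mu=E(Y^1)$ from independent copies of $O=(X,T,TY)$. Other targets are discussed in Section 5.2. Write $\pi(X)=P(T=1\mid X)$ and
$$\omega(X,Y^1)=\frac{P(T=0\mid X,Y^1)}{P(T=1\mid X,Y^1)}.$$
Rosenbaum's logit model, with $T\perp Y^1\mid(X,U)$, implies
$$a_0(X)\le\omega(X,Y^1)\le\Gamma a_0(X),\qquad a_0=\mathrm e^{-g}/\Gamma. \tag{1}$$
Conversely, (1) gives the logit model with $U$ defined by $\omega=\Gamma^{1-U}a_0$. We call $a_0$ a *baseline*. It need not be unique, and our results hold for any choice. The second latent function is the *counterfactual regression*
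$$q_0(X)=E(Y^1\mid T=0,X),$$
so that $\mu=E\{TY+(1-T)q_0(X)\}$. For $\Gamma>1$, neither $a_0$ nor $q_0$ is identified in general.

**Assumption 1.** The outcomes lie in $[0,1]$, and (1) holds with $|\log a_0|\le M$.

Since $(1-\pi)/\pi=E(\omega\mid T=1,X)$, Assumption 1 keeps $\pi$ away from 0 and 1.

Throughout, $\|\cdot\|$ is the $L_2(P_X)$ norm and $\tilde E$ is the sample average. We fix $\alpha\in(0,1/2)$ and let $z_\alpha$ be the $1-\alpha$ quantile of the standard normal distribution function $\Phi$. Suprema are assumed measurable. Constants $c,C>0$ depend only on the fixed constants in the assumptions and procedures.

## 3 Population sensitivity analysis

Let $\psi'(r)=1+(\Gamma-1)1\{r>0\}$ and $\psi(r)=r\psi'(r)$. For bounded covariate functions $a\ge0$ and $q$, define
$$\varphi(a,q)=TY+Ta(X)\,\psi\{Y-q(X)\}+(1-T)q(X).$$
This is the estimating function of Yadlowsky et al. (2022), with two of their three nuisance functions merged into $a$. For $\Gamma=1$ it is the augmented inverse probability weighted function.

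**Proposition 1.** Under Assumption 1,
$$E\varphi(a,q)-\mu=E\Big\{(1-\pi)\Big(\frac a{a_0}-1\Big)(q_0-q)\Big\}+E\Big[T\frac a{a_0}\{a_0\psi(Y-q)-\omega\cdot(Y-q)\}\Big],$$
and the last term is nonnegative. Hence
$$E\varphi(a,q)\ge\mu-\mathrm e^M\|a-a_0\|\,\|q-q_0\|. \tag{2}$$

Thus $E\varphi(a,q)\ge\mu$ if either $a=a_0$ or $q=q_0$. This is compatible with Tan's (2022) remark, which concerns unbiasedness in a different set of nuisance functions.

Next define the identified functions $(a^*,q^*)$ by
$$E\{\psi(Y-q^*)\mid T=1,X\}=0,\qquad a^*=\frac{1-\pi}{\pi\,E\{\psi'(Y-q^*)\mid T=1,X\}}.$$
Put $\varphi^*=\varphi(a^*,q^*)$, $\mu^+=E\varphi^*=E\{TY+(1-T)q^*\}$ and $\sigma^2=\mathrm{var}(\varphi^*)$. The next result restates known sharp bounds (Yadlowsky et al. 2022; Tan 2022, Supplement I) in the form we need.

**Proposition 2.** Fix the distribution of $O$, and consider the compatible full-data distributions satisfying Assumption 1.

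(i) If $|\log a|\le M$ and $a\le(1-\pi)/\pi\le\Gamma a$, the largest $\mu$ among those with baseline $a$ is $\min_qE\varphi(a,q)$, over functions $q$ with values in $[0,1]$.

(ii) All of them have $\mu\le\mu^+$. If $|\log a^*|\le M$, one of them has $(a_0,q_0)=(a^*,q^*)$ and $\mu=\mu^+$.

So $\mu^+$ remains the sharp bound under latent working models that contain $a^*$ or $q^*$.

## 4 Sample sensitivity analysis

We use $n$ observations for inference and $m$ further observations for training. The training sample supplies arbitrary pilot functions $\hat a$ and $\hat q$, with values in $[\mathrm e^{-M},\mathrm e^M]$ and $[0,1]$. Unless the pilots are specified, probabilities and expectations are conditional on the training sample.

### 4.1 Doubly robust confidence bounds

Let $\mathcal A$ and $\mathcal Q$ be any nonempty classes of functions with values in $[\mathrm e^{-M},\mathrm e^M]$ and $[0,1]$. They are the working models for $a_0$ and $q_0$. Fix $\kappa\in(0,1]$. For a covariate function $u\ge-1$, let
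$$Z_u=\varphi\{\hat a(1+u),\ \hat q+\kappa u\}+\frac\kappa4\,T\hat a u^2,\qquad \hat\sigma_u^2=\tilde E(Z_u-\tilde EZ_u)^2.$$
Each candidate for either latent function determines one such $u$:
$$\mathcal U=\{0\}\cup\{a/\hat a-1:a\in\mathcal A\}\cup\big\{\max\{(q-\hat q)/\kappa,\,-1\}:q\in\mathcal Q\big\}.$$
The proposed upper confidence bound is
$$\hat U=\sup_{u\in\mathcal U}\big\{\tilde EZ_u+z_\alpha\hat\sigma_u/\sqrt n\big\}+n^{-3/4}. \tag{3}$$
The term $u=0$ is the usual Wald bound. There is no multiplicity correction.

**Theorem 1.** Let $\epsilon_{\mathcal A}=\inf_{a\in\mathcal A}\|a-a_0\|$ and $\epsilon_{\mathcal Q}=\inf_{q\in\mathcal Q}\|q-q_0\|$. Under Assumption 1, for all classes, all pilots and all $n\ge2$,
$$P\big(\mu\le\hat U+C\epsilon_{\mathcal A}\epsilon_{\mathcal Q}\big)\ge1-\alpha-Cn^{-1/4},$$
where $C$ depends only on $(\Gamma,M,\kappa,\alpha)$. In particular, if $a_0\in\mathcal A$ or $q_0\in\mathcal Q$, then $P(\mu\le\hat U)\ge1-\alpha-Cn^{-1/4}$.

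The remainder involves approximation errors only, and the analyst does not need to know them. No sparsity, compatibility or convergence condition is used.

The theorem can also be applied to the distribution in Proposition 2(ii). This shows that $\hat U$ covers the sharp bound $\mu^+$ if either $a^*\in\mathcal A$ or $q^*\in\mathcal Q$, provided $|\log a^*|\le M$. So double robustness holds in this identified pair as well.

### 4.2 Sharpness and efficiency

Maximizing a sample average over a class of entropy $D$ would ordinarily cost $\sqrt{D/n}$. In (3) the two arguments of $\varphi$ move together, and this gives $u\mapsto EZ_u$ a negative quadratic drift. The cost drops to $D/n$.

**Assumption 2.** The distribution of $O$ has $|\log a^*|\le M$ and
$$P(|Y-q^*(X)|\le t\mid T=1,X)\le Lt\qquad\text{for all }t>0.$$

The last condition holds for outcomes with a bounded conditional density. It also holds for binary outcomes with probabilities away from 0 and 1.

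Let $D\ge1$ be such that each of $\mathcal A$ and $\mathcal Q$ contains a $1/n$-net in supremum norm with at most $\mathrm e^D$ elements. Put $\Delta=\|\hat a-a^*\|+\|\hat q-q^*\|$.

**Theorem 2.** Suppose that Assumption 2 holds and $2\kappa(\Gamma-1)L\le1$. Then, uniformly over such distributions,
$$\hat U=\tilde E\varphi^*+z_\alpha\sigma/\sqrt n+O_p(\Delta^2+D/n+n^{-3/4}).$$

We call the bound *efficient* when the remainder is $o_p(n^{-1/2})$. Theorem 4(i) justifies the name.

**Corollary 1.** In Theorem 2, suppose also that $a^*\in\mathcal A$ and $q^*\in\mathcal Q$. For $m\le n$, there are pilots with $\Delta^2=O_p(D/m)$. Taking $m=n$ gives
$$\hat U-\mu^+=O_p(n^{-1/2}+D/n).$$
If $D=o(\sqrt n)$, taking $m=\lceil n^{3/4}D^{1/2}\rceil=o(n)$ makes $\hat U$ efficient.

For sparse models, let $f=(1,f_1,\ldots,f_p)^{\mathrm T}$ with $|f_j|\le1$. Let $\gamma$ range over vectors with entries in $[-n,n]$ and at most $s$ nonzero entries besides the intercept. Take
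$$\mathcal A_s=\{\exp(f^{\mathrm T}\gamma)\},\qquad\mathcal Q_s=\{h(f^{\mathrm T}\gamma)\},$$
truncated to the permitted ranges, where $h$ is the identity or the logistic function. Then $\mathcal A_s$ is Rosenbaum's logit model with a sparse linear $g$. A grid on the coefficients gives $D\le Cs\log(pn)$. For $p$ at least a power of $n$, efficiency therefore holds when $s\log p=o(\sqrt n)$.

### 4.3 Smooth latent functions

For smooth models, the maximization can be replaced by a U-statistic, and much larger classes can be handled.

Suppose that $X\in[0,1]^d$ has a density between $1/b$ and $b$. Let $\mathcal H$ be the Hölder ball of order $\beta>d/4$ and radius $H$. Let $\Pi_j$ be the Lebesgue orthogonal projection onto piecewise polynomials of degree $\lceil\beta\rceil-1$ on dyadic cubes of side $2^{-j}$, and let $K_j$ be its kernel. Choose $J$ with $2^J\asymp n^{2/(4\beta+d)}$, and put
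$$\delta=2^{-J\beta},\qquad w_j=2^{-(j-J)(\beta+d/4)},\qquad K=\sum_{j\ge J}w_jK_j.$$
At two distinct points, this sum has finitely many nonzero terms. Let $t_l=2^l\delta$ for $l=0,\ldots,l_n$, where $t_{l_n}$ is the first such value that is at least 1.

Take any pilots with $\log\hat a,\hat q\in\mathcal H$. Write $r=Y-\hat q(X)$. Let $\hat F_l(X)\in[0,\min(1,Lt_l)]$ be any pilot for $F_l(X)=P(T=1,|r|\le t_l\mid X)$. Define
$$A=T\hat a\psi(r),\qquad B=T\hat a\psi'(r)-(1-T),\qquad W_l=T1\{|r|\le t_l\}-\hat F_l(X). \tag{4}$$
With $V=(A,B,W_0,\ldots,W_{l_n})^{\mathrm T}$, let
$$\hat Q=\frac1{n(n-1)}\sum_{i\ne k}V_i^{\mathrm T}V_k\,K(X_i,X_k),$$
$$\hat U_{\mathcal H}=\tilde EZ_0+z_\alpha\hat\sigma_0/\sqrt n+n^{-3/4}+\max(\hat Q,0)\log n+\delta^2\log^2n.$$

**Theorem 3.** Let $\beta>d/4$.

(i) We have $P(\mu\le\hat U_{\mathcal H})\ge1-\alpha-o(1)$, uniformly over the pilots and over all distributions satisfying Assumption 1 and the density bounds, with either $\log a_0\in\mathcal H$ or $q_0\in\mathcal H$.

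(ii) Under Assumption 2, with $\Delta_+^2=\Delta^2+\sum_l\|\hat F_l-F_l\|^2$,
$$\hat U_{\mathcal H}=\tilde E\varphi^*+z_\alpha\sigma/\sqrt n+O_p\big(\Delta_+^2\log n+n^{-4\beta/(4\beta+d)}\log^2n+n^{-3/4}\big).$$

Thus $\hat U_{\mathcal H}$ is efficient wherever the pilots converge slightly faster than $n^{-1/4}$. It stays valid where they do not converge at all, as long as one latent function has smoothness above $d/4$. By comparison, a uniform rate $o_p(n^{-1/4})$ as required for the Wald interval takes smoothness above $d/2$, in three functions.

## 5 Further development

### 5.1 Optimality

Here $n$ is the total sample size. A bound $\tilde U$ is *valid* over a set of full-data distributions satisfying Assumption 1 if $\liminf_n\inf P(\mu\le\tilde U)\ge1-\alpha$ over that set.

In parts (ii)–(iv) below, $P^*$ is a distribution of $O$ under which $X$ is independent of $(T,TY)$. The law of $(T,TY)$ is fixed, with $0<\pi<1$, $Y$ nondegenerate given $T=1$, and $|\log a^*|<M$.

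**Theorem 4.**

(i) Let $\Gamma>1$ and let $P$ satisfy Assumption 2. Suppose that the density of $Y$ given $(T=1,X)$ is at least $c_0>0$ on $[q^*-c_0,q^*+c_0]$. If $\tilde U$ is valid over the distributions with baseline $a^*$, then for every $x>0$,
$$\limsup_nP(\tilde U<\mu^++x/\sqrt n)\le\Phi(x/\sigma-z_\alpha).$$

(ii) Let $X$ be uniform on $\{-1,1\}^p$ and $f=(1,X^{\mathrm T})^{\mathrm T}$. Suppose that $s^2\log p\le n$ and $p\ge\max(s^{2+\epsilon},n^\epsilon)$ for a fixed $\epsilon>0$. If $\tilde U$ is valid over $\{a_0\in\mathcal A_s\}$, or over $\{q_0\in\mathcal Q_s\}$, then
$$\liminf_nP^*\big(\tilde U\ge\mu^++c\,s\log p/n\big)\ge1-\alpha.$$

(iii) Let $X$ be uniform on $[0,1]^d$, let $\beta>0$, and let the constants $\log a^*$ and $q^*$ lie in the interior of $\mathcal H$. For each $\eta>0$ there is $c>0$ such that any $\tilde U$ valid over $\{\log a_0\in\mathcal H,\ q_0\in\mathcal H\}$ satisfies
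$$\liminf_nP^*\big(\tilde U\ge\mu^++cn^{-4\beta/(4\beta+d)}\big)\ge1-\alpha-\eta.$$

(iv) Let $X$ be uniform on $[0,1]^d$ and $\epsilon_1,\epsilon_2\in(0,1]$. If $\tilde U$ is valid over $\{|a_0-a^*|\le\epsilon_1,\ |q_0-q^*|\le\epsilon_2\}$, then
$$\liminf_nP^*(\tilde U\ge\mu^++c\epsilon_1\epsilon_2)\ge1-\alpha.$$

Efficient bounds attain equality in (i). Hence even exact knowledge of the baseline would not improve on them.

By (ii), the rate in Corollary 1 is exact for sparse models in the stated range. In that range, efficiency is possible if and only if $s\log p=o(\sqrt n)$.

By (iii), root-$n$ accuracy is impossible for $\beta<d/4$. For $\beta>d/4$, Theorem 3 gives efficiency at the same $P^*$ if it satisfies Assumption 2, because empirical pilots that ignore $X$ have $\Delta_+^2=O_p(\log n/m)$.

By (iv), the product in Theorem 1 cannot be replaced by anything of smaller order.

### 5.2 Treatment effects and the marginal sensitivity model

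Lower bounds follow on replacing $Y$ by $1-Y$, and bounds for $E(Y^0)$ on replacing $T$ by $1-T$. For the average treatment effect, add the variables $Z_u$ for $E(Y^1)$ and for $1-E(Y^0)$, subtract 1, and maximize over both indices. The proofs of Theorems 1 and 2 apply to this sum, with one product remainder for each arm. The limit is the difference of the armwise sharp bounds. It need not be sharp if both arms must share one confounder (Yadlowsky et al. 2022).

Theorem 1 also holds for the marginal model, with $a_0=(1-\pi)/\pi$. Take any quantile pilot $\hat\theta$ with values in $[0,1]$, and form the transformed outcome of Tan (2022),
$$\tilde Y=Y+(\Lambda-1)(Y-\hat\theta)_++(1-\Lambda^{-1})(\hat\theta-Y)_+.$$
Under that model, $\bar q=E(\tilde Y\mid T=1,X)\ge q_0$. With $\varphi(a,q)=TY+Ta(\tilde Y-q)+(1-T)q$, we get
$$E\varphi(a,q)-\mu=E\{(1-\pi)(a/a_0-1)(q_0-q)\}+E\{\pi a(\bar q-q_0)\}.$$
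So (2) holds, and the proof of Theorem 1 is unchanged. The outcome model can thus be placed on $q_0$ rather than on $\bar q$, which depends on the quantile fit.

### 5.3 Limitations

The maximization in (3) is nonconvex. Enumerating a net takes polynomial time for parametric models of fixed dimension, but we give no polynomial-time algorithm for growing sparsity. Any computable upper bound on the supremum preserves Theorem 1. Where the pilots are inconsistent, our bounds remain valid but may be conservative. The logarithmic factors in $\hat U_{\mathcal H}$ are not tuned for finite samples, and Theorems 3 and 4 do not settle the boundary case $\beta=d/4$.

# Supplementary Material

## I Technical details

### I.1 Proofs of Propositions 1 and 2

By the definition of $\omega$, we have $E\{T\omega\cdot(Y-q)\mid X\}=(1-\pi)(q_0-q)$. Also
$$E\varphi(a,q)-\mu=E\{Ta\psi(Y-q)\}-E\{(1-\pi)(q_0-q)\}.$$
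Adding and subtracting $E\{T(a/a_0)\,\omega\cdot(Y-q)\}$ gives the identity in Proposition 1. The slack is nonnegative because $a_0\psi(r)$ is the maximum of $wr$ over $w\in[a_0,\Gamma a_0]$. The Cauchy–Schwarz inequality gives (2).

For Proposition 2, consider any $\omega\ge0$ with $E(\omega\mid T=1,X)=(1-\pi)/\pi$. It defines a compatible full-data distribution through
$$\mathrm dP(Y^1\mid T=0,X)=\frac{\pi\omega}{1-\pi}\,\mathrm dP(Y\mid T=1,X).$$

(i) By (2), $\mu\le E\varphi(a,q)$ for every $q$. To attain equality, choose $\tau(X)\in[0,1]$ with $a\{\tau+\Gamma(1-\tau)\}=(1-\pi)/\pi$. Let $q_a(X)\in[0,1]$ be a $\tau(X)$-quantile of $Y$ given $(T=1,X)$. Set $\omega=a$ below $q_a$ and $\omega=\Gamma a$ above it. At $q_a$, use an intermediate value that gives the required conditional mean. Both terms in Proposition 1 then vanish at $(a,q_a)$.

(ii) By (2), $\mu\le E\varphi(a_0,q^*)=\mu^+$. The choice $\omega=a^*\psi'(Y-q^*)$ has baseline $a^*$ and gives $q_0=q^*$. $\square$

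### I.2 Two lemmas

**Lemma S1.** Let $Z$ be bounded by a constant, and let $\hat\sigma^2=\tilde E(Z-\tilde EZ)^2$. Then
$$P(EZ>\tilde EZ+z_\alpha\hat\sigma/\sqrt n+n^{-3/4})\le\alpha+Cn^{-1/4}.$$

*Proof.* Let $\tau^2=\mathrm{var}(Z)$. If $\tau^2\le\alpha n^{-1/2}$, Chebyshev's inequality bounds the probability by $\alpha$.

Otherwise, the event implies $EZ-\tilde EZ>z_\alpha\tau/\sqrt n$ or $z_\alpha(\tau-\hat\sigma)>n^{-1/4}$. Since $E|Z-EZ|^3\le C\tau^2$, the Berry–Esseen theorem bounds the first probability by $\alpha+C/(\tau\sqrt n)\le\alpha+Cn^{-1/4}$. The second is at most $Cn^{-1/2}$, because
$$E(\hat\sigma-\tau)^2\le E(\hat\sigma^2-\tau^2)^2/\tau^2\le C/n.\qquad\square$$

Define $R(r,v)=\psi(r-v)-\psi(r)+v\psi'(r)$. It equals $(\Gamma-1)(v-r)_+$ for $r>0$ and $(\Gamma-1)(r-v)_+$ for $r\le0$. Hence
$$0\le R(r,v)\le(\Gamma-1)|v|\,1\{|r|\le|v|\}. \tag{S1}$$

**Lemma S2.** If $u\ge-1$ and $uv\ge0$, then with $r=Y-\hat q$ and $A,B$ as in (4),
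$$\varphi\{\hat a(1+u),\hat q+v\}-\varphi(\hat a,\hat q)\le uA-vB-T\hat a\,uv+T\hat aR(r,v).$$

*Proof.* The left side is
$$T\hat a\{\psi(r-v)-\psi(r)+u\psi(r-v)\}+(1-T)v.$$
Since $\psi'\ge1$ and $uv\ge0$, we have $u\psi(r-v)\le u\psi(r)-uv$. Substitute this and the definition of $R$. $\square$

### I.3 Proof of Theorem 1

Fix $a\in\mathcal A$ and $q\in\mathcal Q$, with errors $\epsilon_1=\|a-a_0\|$ and $\epsilon_2=\|q-q_0\|$. Let $u_1$ and $u_2$ be the corresponding elements of $\mathcal U$, and let $\rho=\max(\|u_1\|,\|u_2\|)$. Pointwise, $|a-\hat a|\le\mathrm e^M|u_1|$ and $|q-\hat q|\le|u_2|$. The latter also holds where $u_2=-1$, because $|q-\hat q|\le1$.

For $u_1$, the first argument of $\varphi$ is $a$. The second satisfies $\|\hat q+\kappa u_1-q_0\|\le2\rho+\epsilon_2$.

For $u_2$, we have
$$\varphi\{\hat a(1+u_2),\hat q+\kappa u_2\}\ge\varphi\{\hat a(1+u_2),q\}.$$
Indeed, the two sides agree where $u_2>-1$. Elsewhere the first argument is zero and $\hat q-\kappa\ge q$. Moreover, $\|\hat a(1+u_2)-a_0\|\le2\mathrm e^M\rho+\epsilon_1$.

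Now apply (2), and use that $\pi$ is bounded below. For $i=1,2$,
$$EZ_{u_i}\ge\mu-C_1\epsilon_i\rho-C_1\epsilon_1\epsilon_2+c_1\|u_i\|^2.$$
Take $i$ with $\|u_i\|=\rho$. If $c_1\rho\ge C_1\epsilon_i$, then $EZ_{u_i}\ge\mu-C_1\epsilon_1\epsilon_2$. Otherwise $\rho<C_1\epsilon_i/c_1$, and the other index $j$ gives
$$EZ_{u_j}\ge\mu-(C_1+C_1^2/c_1)\epsilon_1\epsilon_2.$$

In either case, some $u\in\mathcal U$ has $EZ_u\ge\mu-C\epsilon_1\epsilon_2$, and this $u$ does not depend on the inference sample. The variables $Z_u$ are uniformly bounded. Apply Lemma S1 to this single $u$. Finally, let $\epsilon_1\downarrow\epsilon_{\mathcal A}$ and $\epsilon_2\downarrow\epsilon_{\mathcal Q}$. $\square$

### I.4 Proof of Theorem 2

Assumption 2 keeps $\pi$ away from 0 and 1. Write $\Delta(X)=|\hat a-a^*|+|\hat q-q^*|$.

*Step 1: drift.* The function $\psi$ is Lipschitz. The values $\psi'(Y-\hat q)$ and $\psi'(Y-q^*)$ differ only if $|Y-q^*|\le|\hat q-q^*|$. By Assumption 2 and the definition of $(a^*,q^*)$,
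$$|E(A\mid X)|+|E(B\mid X)|\le C\Delta(X). \tag{S2}$$
By (S1) and the condition on $\kappa$,
$$E\{T\hat aR(r,\kappa u)\mid X\}\le\pi\hat a(\Gamma-1)\kappa|u|\,L\{\kappa|u|+\Delta(X)\}\le\tfrac12\kappa\pi\hat au^2+C|u|\Delta(X).$$
Apply Lemma S2 with $v=\kappa u$. The coefficient of $\kappa\pi\hat au^2$ in the resulting bound on $E(Z_u-Z_0\mid X)$ is $-1+\frac12+\frac14$. Therefore
$$E(Z_u-Z_0)\le-c\|u\|^2+C\Delta\|u\|. \tag{S3}$$

*Step 2: fluctuation.* We have $|Z_u-Z_{u'}|\le C|u-u'|$ pointwise. Hence
$$|\hat\sigma_u-\hat\sigma_{u'}|\le C\{\tilde E(u-u')^2\}^{1/2}.$$
At a cost of $C/n$, we may replace $\mathcal U$ by a net of at most $2\mathrm e^D+1$ elements.

Let $t=D+x$ with $x\ge1$. By Bernstein's inequality and a union bound, with probability at least $1-C\mathrm e^{-x}$, every element of the net satisfies
$$(\tilde E-E)(Z_u-Z_0)\le C\big(\|u\|\sqrt{t/n}+t/n\big),\qquad\tilde Eu^2\le2\|u\|^2+Ct/n.$$
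Together with (S3), this gives
$$\tilde E(Z_u-Z_0)+z_\alpha\frac{\hat\sigma_u-\hat\sigma_0}{\sqrt n}\le-c\|u\|^2+C\|u\|\big(\Delta+\sqrt{t/n}\big)+Ct/n\le C(\Delta^2+t/n).$$
Since $0\in\mathcal U$, it follows that
$$\hat U=\tilde EZ_0+z_\alpha\hat\sigma_0/\sqrt n+n^{-3/4}+O_p(\Delta^2+D/n).$$

*Step 3: the Wald term.* Let $B^*=Ta^*\psi'(Y-q^*)-(1-T)$, which has conditional mean zero given $X$. Then
$$Z_0-\varphi^*=T(\hat a-a^*)\psi(Y-\hat q)-(\hat q-q^*)B^*+Ta^*R(Y-q^*,\hat q-q^*). \tag{S4}$$
By (S1) and Assumption 2, $|E(Z_0-\varphi^*)|\le C\Delta^2$. Also $|Z_0-\varphi^*|\le C\Delta(X)$, so $\hat\sigma_0=\sigma+O_p(\Delta+n^{-1/2})$. Thus
$$\tilde EZ_0+z_\alpha\hat\sigma_0/\sqrt n=\tilde E\varphi^*+z_\alpha\sigma/\sqrt n+O_p(\Delta^2+1/n). \tag{S5}$$
This completes the proof. $\square$

### I.5 Proof of Corollary 1

Consider a loss $\ell_\theta$ on a uniformly bounded class of at most $\mathrm e^D$ functions $\theta$. Suppose that, for some bounded $\theta^\circ$, we have $|\ell_\theta-\ell_{\theta^\circ}|\le C|\theta-\theta^\circ|$ and $E(\ell_\theta-\ell_{\theta^\circ})\asymp\|\theta-\theta^\circ\|^2$. As in Step 2 above, Bernstein's inequality shows that the empirical minimizer from $m/2$ observations satisfies
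$$\|\hat\theta-\theta^\circ\|^2=O_p\big(\min_\theta\|\theta-\theta^\circ\|^2+D/m\big).$$

On the first half of the training sample, minimize the loss $T(Y-q)\psi(Y-q)$ over the net of $\mathcal Q$. Its conditional mean is minimized at $q^*$ and has second derivative between $2\pi$ and $2\Gamma\pi$. Hence $\|\hat q-q^*\|^2=O_p(D/m)$.

On the second half, minimize $Ta\psi'(Y-\hat q)-(1-T)\log a$ over the net of $\mathcal A$. Its conditional mean has second derivative $(1-\pi)/a^2$ and is minimized at
$$a^\circ=\frac{1-\pi}{\pi E\{\psi'(Y-\hat q)\mid T=1,X\}}.$$
By Assumption 2, $|a^\circ-a^*|\le C|\hat q-q^*|$. Hence $\|\hat a-a^*\|^2=O_p(D/m)$. The remaining claims follow from Theorem 2. $\square$

### I.6 Proof of Theorem 3

In this proof, norms and inner products refer to Lebesgue measure. For a variable $W$, let $\bar W(x)$ be $E(W\mid X=x)$ multiplied by the density of $X$. Then
$$Q:=E\hat Q=\sum_{j\ge J}w_j\|\Pi_j\bar V\|^2,$$
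where the squared norm is summed over the coordinates of $\bar V$.

*Step 1: a smooth comparison pair.* Let $\kappa>0$ be a small constant, used only in the proof. We construct functions $u\ge-1$ and $v$, with Hölder norms bounded by a constant depending on $\kappa$, such that
$$|v|\le1,\qquad uv\ge\frac{v^2}{2\kappa},\qquad|u|\le\frac{2|v|}\kappa,\qquad\mu\le E\varphi\{\hat a(1+u),\hat q+v\}. \tag{S6}$$

If $\log a_0\in\mathcal H$, take $u=a_0/\hat a-1$ and $v=\kappa u$, and apply (2).

If $q_0\in\mathcal H$, choose smooth nondecreasing functions $\chi_1,\chi_2$ as follows:

- $\chi_1(x)=x$ for $x\ge-1/2$, and $\chi_1(x)=-1$ for $x\le-1$;
- $\chi_2(x)=x$ for $x\ge-1$, and $\chi_2(x)\ge\max(x,-2)$ everywhere.

Take $u=\chi_1\{(q_0-\hat q)/\kappa\}$ and $v=\kappa\chi_2\{(q_0-\hat q)/\kappa\}$. Away from zero, $\chi_2/\chi_1$ lies in $[1/2,2]$. At each point, either $\hat q+v=q_0$, or else $u=-1$ and $\hat q+v\ge q_0$. Thus
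$$\varphi\{\hat a(1+u),\hat q+v\}\ge\varphi\{\hat a(1+u),q_0\},$$
and (2) gives (S6).

*Step 2: linear terms.* Any $\phi$ with bounded Hölder norm satisfies $\|\phi-\Pi_j\phi\|_\infty\le C2^{-j\beta}$. Expand $\phi=\Pi_J\phi+\sum_{j>J}(\Pi_j-\Pi_{j-1})\phi$. For any coordinate $W$ of $V$,
$$|\langle\phi,\bar W\rangle|\le\|\phi\|\,\|\Pi_J\bar W\|+C\sum_{j>J}2^{-j\beta}\|\Pi_j\bar W\|\le(\|\phi\|+C\delta)Q^{1/2}.$$
The last step uses
$$\sum_{j>J}2^{-2j\beta}/w_j=\delta^2\sum_{j>J}2^{-(j-J)(\beta-d/4)}\le C\delta^2.$$
Therefore $|E(uA)|+|E(vB)|\le C(\|v\|+\delta)Q^{1/2}$.

*Step 3: the term $R$.* For each dyadic cube $I$ of side $2^{-J}$, let $m_I=\sup_I|v|$. The function $v$ is within $C\delta$ of the polynomial $\Pi_Jv$ on $I$. Equivalence of norms for polynomials gives
$$\sum_Im_I^2|I|\le C_2\|v\|^2+C\delta^2,$$
where $C_2$ depends only on $(\beta,d)$.

Let $l(I)$ be the smallest $l$ with $t_l\ge m_I$, so that $t_{l(I)}\le2m_I+\delta$. By (S1) and the bound $\hat F_l\le Lt_l$,
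$$E\{T\hat aR(r,v)\}\le\mathrm e^M(\Gamma-1)\sum_Im_I\Big\{bL(2m_I+\delta)|I|+\int_I\bar W_{l(I)}\Big\}.$$
We have $|\int_I\bar W_l|\le|I|^{1/2}\|1_I\Pi_J\bar W_l\|$. The Cauchy–Schwarz inequality then gives
$$E\{T\hat aR(r,v)\}\le C_3\|v\|^2+C\delta^2+C(\|v\|+\delta)Q^{1/2},$$
where $C_3$ does not depend on $\kappa$.

By (S6), $E(T\hat auv)\ge c_3\|v\|^2/\kappa$, where $c_3$ does not depend on $\kappa$ either. Fix $\kappa$ so that $c_3/\kappa\ge C_3+1$. Combining (S6), Lemma S2 and Step 2 yields
$$\mu-EZ_0\le-\|v\|^2+C(\|v\|+\delta)Q^{1/2}+C\delta^2\le C(Q+\delta^2). \tag{S7}$$

*Step 4: estimating $Q$.* The operator $K$ is nonnegative, with norm at most $\sum_jw_j\le C$. So $\|K\bar V\|^2\le CQ$. Its Hilbert–Schmidt norm is at most $C\sum_jw_j2^{jd/2}\le C2^{Jd/2}$. Also $V^{\mathrm T}V\le C\log n$. The variance formula for U-statistics gives
$$\mathrm{var}(\hat Q)\le C\{Q\log n/n+2^{Jd}\log^2n/n^2\}\le C\{Q\delta^2\log n+\delta^4\log^2n\},$$
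since $2^{Jd/2}/n\asymp\delta^2\asymp n^{-4\beta/(4\beta+d)}$. By Chebyshev's inequality, for every $x\ge1$,
$$P\big(|\hat Q-Q|>Q/2+Cx\delta^2\log n\big)\le1/x. \tag{S8}$$

Take $x=\sqrt{\log n}$. For large $n$, with probability at least $1-1/x$, the right side of (S7) is at most $\max(\hat Q,0)\log n+\delta^2\log^2n$. Lemma S1 applied to $Z_0$ now proves (i).

Under Assumption 2, (S2) gives $Q\le C\|\bar V\|^2\le C\Delta_+^2$. Then (S8) and (S5) prove (ii). $\square$

### I.7 Proof of Theorem 4

**Part (i).** Let $\mathrm dP_t=\{1+t(\varphi^*-\mu^+)\}\mathrm dP$. The density condition keeps
$$\frac{1-\pi}{\pi a^*}=E\{\psi'(Y-q^*)\mid T=1,X\}$$
away from 1 and $\Gamma$. So $a^*$ satisfies the condition of Proposition 2(i) under $P_t$, for small $t$.

Apply (S4) with $(\hat a,\hat q)=(a^*,q)$. The density condition gives $E\varphi(a^*,q)\ge\mu^++c\|q-q^*\|^2$ for all $q$ with values in $[0,1]$. Hence, for $t>0$,
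$$E_t\varphi(a^*,q)\ge\mu^++c\|q-q^*\|^2+t\sigma^2-Ct\|q-q^*\|\ge\mu^++t\sigma^2-Ct^2.$$
By Proposition 2(i), $P_t$ arises from a full-data distribution with baseline $a^*$ and $\mu\ge\mu^++t\sigma^2-Ct^2$.

Take $t=t_0/\sqrt n$ with $t_0\sigma^2>x$. The event $\{\tilde U<\mu^++x/\sqrt n\}$ is then a test of $P_t^n$ with asymptotic level $\alpha$. By local asymptotic normality and the Neyman–Pearson lemma, its limiting power under $P^n$ is at most $\Phi(t_0\sigma-z_\alpha)$. Let $t_0\downarrow x/\sigma^2$.

**A common construction for (ii)–(iv).** Under $P^*$, the functions $\pi$, $a^*$ and $q^*$ are constants, and $0<q^*<1$. Let
$$G=Ta^*\psi'(Y-q^*),\qquad A^*=G\cdot(Y-q^*),\qquad B^*=G-(1-T).$$
The variables $A^*$ and $B^*$ are bounded, centered and linearly independent. Given $\theta_1,\theta_2>0$, let $S$ be their linear combination with $E^*(SA^*)=\theta_1$ and $E^*(SB^*)=-\theta_2$. Then $|S|\le C(\theta_1+\theta_2)$. Put
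$$k_1=\frac{E^*(SG)}{1-\pi},\qquad k_2=\frac{E^*\{S(1-T)\}}{1-\pi},$$
so that $k_2-k_1=\theta_2/(1-\pi)$. Both are weighted averages of $S$.

For a covariate function $\xi$ with $E\xi=0$ and $|\xi S|\le1/2$, define
$$\mathrm dP_\xi=(1+\xi S)\,\mathrm dP^*,\qquad\zeta=\frac\xi{(1-\pi)(1+k_1\xi)}.$$
Also define
$$a_0=a^*\frac{1+k_2\xi}{1+k_1\xi},\qquad\omega=a_0\psi'(Y-q^*).$$
Then $E_\xi(T\omega\mid X)=(1-\pi)(1+k_2\xi)=P_\xi(T=0\mid X)$. So $\omega$ defines a full-data distribution that is compatible with $P_\xi$ and satisfies (1). For this distribution, direct calculation gives
$$a_0=a^*(1+\theta_2\zeta),\qquad q_0=q^*+\theta_1\zeta,\qquad\mu=\mu^++\theta_1\theta_2E(\xi\zeta)\ge\mu^++\tfrac23\theta_1\theta_2E\xi^2. \tag{S9}$$
Here $\mu^+$ is the value under $P^*$. In each case below, small constants ensure $|\log a_0|\le M$.

Now draw $\xi$ from a prior, and let $\xi'$ be an independent copy. The divergence of the mixture of $P_\xi^n$ from $P^{*n}$ satisfies
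$$1+\chi^2=E_{\xi,\xi'}\{1+E^*(S^2)E(\xi\xi')\}^n\le E_{\xi,\xi'}\exp\{nE^*(S^2)E(\xi\xi')\}. \tag{S10}$$
Suppose that every distribution in the mixture lies in the model and has $\mu\ge\mu^++\nu$. Then validity implies
$$P^*(\tilde U\ge\mu^++\nu)\ge1-\alpha-o(1)-\sqrt{\chi^2}.$$
It remains to choose the priors.

**Part (ii).** Take $\theta_1=\theta_2=1$. For $\mathcal A_s$, let $\phi$ be the local inverse of $\xi\mapsto\log(1+\zeta)$. For $\mathcal Q_s$, let it be the local inverse of $\xi\mapsto h^{-1}(q^*+\zeta)-h^{-1}(q^*)$. In both cases, $\phi(0)=0$ and $c\le\phi'\le C$ near zero.

Let $\tau^2=c_4\log p/n$ with $c_4$ small, so that $s\tau\le\sqrt{c_4}$. For a uniformly chosen $s$-element subset $I$ of $\{1,\ldots,p\}$, set
$$\xi_I=\phi\Big(\gamma_0+\tau\sum_{j\in I}X_j\Big).$$
By continuity, we can choose $\gamma_0\in[-s\tau,s\tau]$, the same for all $I$, with $E\xi_I=0$. By (S9), the chosen latent model holds exactly. Moreover $E\xi_I^2\ge cs\tau^2$.

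Given the coordinates in $I\cap I'$, the variables $\xi_I$ and $\xi_{I'}$ are independent. They have the same conditional mean, which is a Lipschitz function of $\tau\sum_{j\in I\cap I'}X_j$. Hence $E(\xi_I\xi_{I'})\le C\tau^2|I\cap I'|$.

The moment generating function of the hypergeometric variable $|I\cap I'|$ is at most that of a $\mathrm{Binomial}(s,s/p)$ variable (Hoeffding 1963, Theorem 4). So (S10) gives
$$1+\chi^2\le\exp(s^2p^{Cc_4-1})\to1$$
for small $c_4$. This proves (ii).

**Part (iii).** Take $\theta_1=\theta_2=1$, and split $[0,1]^d$ into cubes of side $1/N$, where $N=\lceil n^{2/(4\beta+d)}\rceil$. Fix a nonzero smooth function with integral zero, supported inside the unit cube. On each small cube, let $\xi$ be a rescaled copy of it, with amplitude $c_5N^{-\beta}$ and an independent random sign.

For small $c_5$, (S9) shows that $\log a_0,q_0\in\mathcal H$ and $\mu-\mu^+\ge c\,c_5^2N^{-2\beta}$. By (S10) and $\cosh x\le\exp(x^2/2)$,
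$$1+\chi^2\le\exp(Cc_5^4n^2N^{-4\beta-d})\le\exp(Cc_5^4).$$
Choose $c_5$ so that $\sqrt{\chi^2}\le\eta$.

**Part (iv).** Take $\theta_1=c_6\epsilon_2$ and $\theta_2=c_6\epsilon_1$ with $c_6$ small. Use the same cubes with $N^d\ge n^3$. Let $\xi=1$ on one half of each cube and $\xi=-1$ on the other, multiplied by an independent random sign. By (S9), the latent functions lie in the stated neighborhoods, and $\mu-\mu^+\ge\frac23c_6^2\epsilon_1\epsilon_2$. By (S10), $1+\chi^2\le\exp(Cn^2/N^d)\to1$. $\square$
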